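\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\g{\gamma}
\newcommand\Bi{\mathrm{Bin}}
\newcommand\Var{\mathrm{Var}}
\newcommand\eps{\varepsilon}
\newcommand\tO{\widetilde O}

\begin{document}
\title{The Threshold for Two-Point Concentration of Quasi-Cliques in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\omega_\g(G)$ for the maximum order of a subgraph of $G$ of edge density at least $\g$. Balister, Bollob\'as, Sahasrabudhe and Veremyev proved that $\omega_\g(G_{n,p})$ is concentrated on two values when $0<p<\g<1$ are constants. We let both parameters depend on $n$ and find the exact threshold. If $\g$ is fixed and $1/n\le p<\g$, then two-point concentration holds if and only if $\g-p\gg(\log n/n)^{1/3}$. If $1/n\le p<\g\le1-\eps$ and $\log(\g/p)=o((\log n)^{1/3})$, then it holds if and only if $n\sqrt p\,(\g-p)\log^2(\g/p)\gg\log n$. The main step shows that the number of edges in the densest $k$-vertex subgraph is almost determined by the number of edges in the whole graph.
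\end{abstract}

\section{Introduction}

Let $G$ be a graph and, for $S\subseteq V(G)$, let $e(S)$ count the edges inside $S$. The set $S$ is a \emph{$\g$-quasi-clique} if $e(S)\ge\g\binom{|S|}2$, and $\omega_\g(G)$ is the maximum size of such a set. Taking $\g=1$ gives the clique number, whose two-point concentration in dense random graphs goes back to Matula and to Bollob\'as and Erd\H os (see \cite{JLR}).

Balister, Bollob\'as, Sahasrabudhe and Veremyev \cite{BBSV} proved that $\omega_\g(G_{n,p})$ is also concentrated on two values when $0<p<\g<1$ are fixed. First-order versions were later obtained for inhomogeneous random graphs \cite{Bog} and for quasi-bicliques \cite{LPPV}. Related concentration questions for induced subgraphs with few edges, or with a prescribed number of edges, are treated in \cite{BZ,FKM,KSZ}.

When $\g-p\to0$, the largest quasi-cliques may have polynomial order $k$. For $p=1/2$, Gamarnik and Zadik \cite{GZ} and El Cheairi and Gamarnik \cite{EG} estimated the maximum number of edges on $k$ vertices in this range. Their error terms are at least of order $\sqrt{k\log^3n}$, whereas two-point concentration calls for precision $\sqrt{k\log n}$. For independent sets, Bohman and Hofstad \cite{BH} proved two-point concentration when $p>n^{-2/3+\eps}$. An argument of Sah and Sawhney, included in \cite{BH}, shows that the exponent $2/3$ cannot be improved.

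We give a necessary and sufficient condition for two-point concentration of $\omega_\g(G_{n,p})$. For fixed $\g$ it covers every $p$ between $1/n$ and $\g$. It also covers sparse graphs in which $\g\to0$, even if $\g/p\to\infty$ at a moderate rate. The precise statement is in Section~\ref{sec:main}.

We use the second moment method, with the flatness idea of \cite{BBSV}, to find the optimum approximately. We then show that resampling a tiny fraction of the pairs moves the densest subgraph to an almost disjoint set. This lets us prove that all fluctuations large enough to matter come from the total number of edges. The general link between such sensitivity and small variance is due to Chatterjee \cite{Cha}.

\section{Notation and statement of the main result}\label{sec:main}

Limits are taken as $n\to\infty$, and \emph{whp} means with probability $1-o(1)$. We write $f\asymp g$ for $f=\Theta(g)$ and $f\gg g$ for $g=o(f)$. A random variable is \emph{concentrated on two values} if it lies in $\{k,k+1\}$ whp, for some $k=k(n)$.

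\begin{theorem}\label{thm:main}
Fix $\eps>0$, and let $p=p(n)$ and $\g=\g(n)$ satisfy $1/n\le p<\g\le1-\eps$. Assume that either
\[
 \text{\rm(i)}\ \ \g\ge\eps,\qquad\text{or}\qquad
 \text{\rm(ii)}\ \ \log(\g/p)=o\big((\log n)^{1/3}\big).
\]
Then $\omega_\g(G_{n,p})$ is concentrated on two values if and only if
\[
 \sigma:=\frac{\log n}{n\sqrt p\,(\g-p)\log^2(\g/p)}\longrightarrow0 .
\]
\end{theorem}

For fixed $\g$ the condition reads $\g-p\gg(\log n/n)^{1/3}$. For $\g=Cp$ with $C>1$ fixed, it reads $p\gg(\log n/n)^{2/3}$. Some lower bound on $p$ is needed: if $p=n^{-2}$ and $\g=1/10$, then $\sigma\to0$, but each of the values $1,5,6$ has probability bounded away from zero. We do not settle the case $\g\to1$. Apart from what the next theorem covers, we also leave open the case where both (i) and (ii) fail.

Theorem~\ref{thm:main} does not name the two values, but we can do so when they are not too large. Put
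\[
 \alpha(\g,p)=\g\log\frac\g p+(1-\g)\log\frac{1-\g}{1-p},
\]
and let $\kappa>1$ be the solution of $(\kappa-1)\alpha(\g,p)=2\log(en/\kappa)$.

\begin{theorem}\label{thm:explicit}
For each $\eps>0$ there is $c>0$ with the following property. If $0<p<\g\le1-\eps$, $\log(\g/p)=o(\log n)$ and $\log\kappa\le c\log n/\log(e\g/p)$, then whp
\[
 \kappa-1-\eps<\omega_\g(G_{n,p})<\kappa+\eps .
\]
\end{theorem}

For constant $p$ and $\g$ this is the theorem of \cite{BBSV}.

Throughout, $G=G_{n,p}$, and $c$ denotes a positive constant that may change from line to line. We put
\[
 q=1-p,\qquad L=\log n,\qquad K=\binom k2,\qquad\Lambda=\log\binom nk .
\]
If $2\le k\le n^{3/4}$, then $kL/4\le\Lambda\le kL$. Let $M=M_k(G)$ be the maximum of $e(S)$ over all $k$-sets. Deleting a vertex of minimum degree does not lower the density, so $\omega_\g\ge k$ if and only if $M_k\ge\g K$.

For a density $a\in(p,1-\eps/2]$, write
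\[
 \alpha=\alpha(a,p),\quad\beta=\beta(a,p)=\log\frac{aq}{p(1-a)},\quad
 B=1+\beta,\quad D=\frac LB,\quad\Delta=(a-p)k .
\]
Since $\partial\alpha/\partial a=\beta$ and $\int_p^a\log(s/p)\,ds\ge\frac12(a-p)\log(a/p)$, we have
\begin{equation}\label{eq:basic}
 \beta\asymp\log\frac ap,\qquad\frac\beta B\asymp\frac{a-p}a,\qquad
 c\beta(a-p)\le\alpha\le\beta(a-p).
\end{equation}

For a $k$-set $S$, let $\QQ_S$ be the law of the random graph in which pairs inside $S$ have probability $a$ and all other pairs have probability $p$. For a set $F$ of pairs, of which $e(F)$ are edges, define the log-likelihood ratio
\[
 \ell(F)=\alpha|F|+\beta\big(e(F)-a|F|\big).
\]
For a vertex set $U$, the symbol $\ell(U)$ refers to the pairs inside $U$. Thus $d\QQ_S/d\PP=e^{\ell(S)}$, and Markov's inequality gives
\begin{equation}\label{eq:first}
 \PP(\ell(F)\ge s)\le e^{-s},\qquad\PP(M\ge aK+s)\le e^{\Lambda-\alpha K-\beta s}.
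\end{equation}
By \eqref{eq:basic}, $\beta^2a\asymp B\alpha$. So if the pairs of $F$ are present independently with probability at most $a$, Bernstein's inequality shows that
\begin{equation}\label{eq:bern}
 |\ell(F)-\EE\ell(F)|\ge s\quad\text{has probability at most}\quad
 2\exp\Big(-\frac{cs^2}{B(\alpha|F|+s)}\Big).
\end{equation}
The same bound holds when $e(F)$ is hypergeometric with mean $a|F|$.

Finally, $\log\binom nu\ge u\Lambda/k$ for $u\le k$, by concavity. Hence the proportion $h(u)$ of $k$-sets that meet a given $k$-set in exactly $u$ vertices satisfies
\begin{equation}\label{eq:hyp}
 h(u)\le\binom ku^2\binom nu^{-1}\le\binom ku^2e^{-u\Lambda/k}.
\end{equation}
We write $z_u=u(k-u)/k^2$.

\section{Flat subgraphs and the second moment}

Let $c_0=c_0(\eps)>0$ be a small constant and put $z_*=e^{-c_0D}$.

\begin{lemma}\label{lem:flat}
Suppose that $2\le k\le n^{3/4}$, $aK$ is an integer, $\Lambda/2\le\alpha K\le\Lambda$ and $D\to\infty$. Then, for large $n$,
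\[
 \PP(M\ge aK)^{-1}\le1+k^2e^{\alpha K-\Lambda}+k^2\sum_{u=1}^{k-1}e^{(z_*-3z_u)\Lambda/4}.
\]
\end{lemma}
\begin{proof}
Put $s_u=(z_u+z_*)\Lambda/8$. Adapting the definition in \cite{BBSV}, call a $k$-set $S$ \emph{flat} if $e(S)=aK$ and $\ell(U)\le\alpha\binom u2+s_u$ for every $U\subset S$ of size $u\in[1,k-1]$.

Work under $\QQ_S$, conditioned on $e(S)=aK$, and let $j=\min(u,k-u)$. Apply \eqref{eq:bern} to the pairs inside $U$ if $u\le k/2$, and to the other pairs of $S$ if $u>k/2$. In both cases $\alpha|F|=O(s_u)$, so a given $U$ violates flatness with probability at most $2e^{-c(j+kz_*)D}$. Also
\begin{equation}\label{eq:choose}
 \log\binom ku\le j\log\frac1{z_*}+j\log\frac{ekz_*}j\le c_0Dj+kz_* .
\end{equation}
For small $c_0$, a union bound shows that $S$ is flat with conditional probability $1-o(1)$. Since $aK$ is the mode of $\Bi(K,a)$, we get $\QQ_S(S\text{ flat})\ge k^{-2}$. Hence $P:=\PP(S\text{ flat})\ge k^{-2}e^{-\alpha K}$.

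For $U\subset S$ of size $u\in[1,k-1]$,
\[
 \PP(S\text{ flat}\mid G[U])=e^{\ell(U)-\alpha K}\,\QQ_S(S\text{ flat}\mid G[U])
 \le k^2Pe^{(u/k)^2\Lambda+s_u}.
\]
Thus the number $X$ of flat sets satisfies
\[
 \frac{\EE X^2}{(\EE X)^2}\le1+\frac1{\EE X}+k^2\sum_{u=1}^{k-1}h(u)e^{(u/k)^2\Lambda+s_u}.
\]
By \eqref{eq:choose}, $\binom ku^2\le e^{s_u}$. Now use \eqref{eq:hyp} and $\PP(X>0)\ge(\EE X)^2/\EE X^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The hypotheses give $\kappa\to\infty$, $\kappa\le n^c$ and $\kappa\alpha(\g,p)\asymp L$. The function $f(k)=\log(en/k)-(k-1)\alpha(\g,p)/2$ vanishes at $\kappa$ and has slope below $-\alpha(\g,p)/2$. For $k\le\sqrt n$, Stirling's formula gives
\[
 kf(k)-O(\log k)\le\Lambda-\alpha(\g,p)K\le kf(k).
\]
Taking $k=\lceil\kappa+\eps\rceil$ in \eqref{eq:first} proves the upper bound.

For the lower bound, take $k=\lfloor\kappa-\eps\rfloor$ and $a=\lceil\g K\rceil/K$. As $(\g-p)k\to\infty$, we have $a-p\sim\g-p$, and rounding increases $\alpha K$ by at most $\beta=o(L)$. If the constant in the theorem is small enough, then $4\log k\le\Lambda-\alpha K=O(L)$ and $z_*\le1/k\le2z_u$ for $0<u<k$. The bound in Lemma~\ref{lem:flat} is then at most $1+k^{-2}+k^3n^{-1/32}=1+o(1)$.
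\end{proof}

\section{Dense sets and their overlaps}\label{sec:dense}

From now on $a$ is determined by the equation $\alpha K=\Lambda$. Call $(k,p)$ \emph{admissible} if this equation has a solution $a\in(p,1-\eps/2]$ and, for some constant $c_1>0$,
\[
 B=o(L^{1/3}),\qquad e^{c_1D}\le k\le n^{3/4}.
\]
We assume this throughout Sections~\ref{sec:dense}--\ref{sec:var}. By \eqref{eq:basic},
\begin{equation}\label{eq:scales}
 D\gg L^{2/3},\qquad\beta\Delta\asymp L,\qquad ak\asymp\Delta^2/D,\qquad ak\ge\Delta\ge cD .
\end{equation}
Choose a sufficiently small constant $c_2>0$ and set
\[
 \zeta=e^{-c_2D},\qquad\delta=\zeta^{1/3},\qquad\xi=\delta^{1/6}.
\]
In particular we require $\zeta^{10}\ge\max(z_*,1/k)$. The notation $\tO$ hides factors $e^{o(D)}$, such as $L^{O(1)}$ and $e^{O(B)}$. Thus $\tO(\xi)=o(1)$. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$. An event holds \emph{with overwhelming probability} (wop) if its complement has negligible probability.

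Call a $k$-set \emph{dense} if it spans at least $aK-2\zeta k\Delta$ edges. Such a set has $\ell(S)\ge\Lambda-O(\zeta\Lambda)$. So, for any events $E_S$, we have the usual planting inequality
\begin{equation}\label{eq:plant}
 \PP(E_S\text{ holds for some dense }S)\le e^{O(\zeta\Lambda)}\max_S\QQ_S(E_S).
\end{equation}

Part (a) of the next lemma follows Frieze's method \cite{Fri} of combining a weak second moment bound with a concentration inequality, as is also done in \cite{EG}.

\begin{lemma}\label{lem:rough}
There is a constant $b>0$ such that the following hold wop.
\begin{itemize}
\item[\rm(a)] $|M-aK|\le\zeta k\Delta$.
\item[\rm(b)] Every dense set induces minimum degree at most $ak-b\Delta$.
\item[\rm(c)] Every set of at most $\delta k$ vertices induces average degree $O(\delta ak+L^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The upper bound follows from \eqref{eq:first}. Let $m=\lfloor aK\rfloor$. Lemma~\ref{lem:flat}, applied with density $m/K$, gives $\PP(M\ge m)\ge e^{-O(\zeta^9kL)}$. Changing one pair changes $M$ by at most one, and $M\ge m$ is certified by $m$ edges. Talagrand's inequality \cite[Theorem 2.29]{JLR} therefore gives
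\[
 \PP(M\le m-s)\,\PP(M\ge m)\le e^{-s^2/(4m)}.
\]
For $s=\zeta k\Delta-1$ we have $s^2/m\asymp\zeta^2kD$, which proves the lower bound.

(b) Let $r=\PP(\Bi(k-1,a)\le ak-b\Delta)$. Stirling's formula, summed over the $\sqrt{ak}$ largest values in this tail, gives $r\ge e^{-O(b^2\Delta^2/(ak))}$. By \eqref{eq:scales}, $r\ge\zeta^{1/2}$ for small $b$. Finner's inequality \cite{Fin} says that if each of a family of independent variables affects at most two of the events $E_v$, then $\PP(\bigcap E_v)\le\prod\PP(E_v)^{1/2}$. So the $\QQ_S$-probability that all degrees in $S$ exceed $ak-b\Delta$ is at most $e^{-rk/2}$. Apply \eqref{eq:plant}.

(c) A given $u$-set spans at least $u(3\delta kp+L^2)$ edges with probability at most $2^{-uL^2}$, by Chernoff's bound. Sum over all sets.
\end{proof}

Graphs $G,G'$ are \emph{$\rho$-correlated} if $G'$ is obtained from $G$ by resampling each pair independently with probability $1-\rho$, a resampled pair being an edge with probability $p$. Two $k$-sets are \emph{far} if they share fewer than $\delta k$ vertices, and \emph{near} if they share more than $(1-\delta)k$.

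\begin{lemma}\label{lem:gap}
Let $G,G'$ be $\rho$-correlated, where $0\le\rho\le1$. Let $P_u$ be the probability that some dense set of $G$ and some dense set of $G'$ share exactly $u$ vertices. If $\delta k\le u\le(1-\delta)k$, then $P_u\le e^{-cz_u^2kD}$. If $\rho\le1/2$ and $u\ge0.9k$, then $P_u\le e^{-ckD}$.
\end{lemma}
\begin{proof}
Since $\zeta\Lambda=o(\delta^2kD)$, by \eqref{eq:plant} it suffices to prove these bounds with the first set $S$ fixed and $G$ drawn from $\QQ_S$. Then $G'$ has independent edges, with probability $p+\rho(a-p)$ inside $S$ and $p$ elsewhere. Write $\ell'$ for $\ell$ evaluated in $G'$.

Suppose that $\ell'(U)\le s$ for every $u$-subset $U$ of $S$. A dense set $S'$ of $G'$ with $|S\cap S'|=u$ then has $\ell'(S')-\ell'(S\cap S')\ge\Lambda-O(\zeta\Lambda)-s$. By \eqref{eq:first} and \eqref{eq:hyp}, the probability that some $S'$ satisfies this inequality is at most
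\begin{equation}\label{eq:outside}
 \binom ku^2e^{s-u\Lambda/k+O(\zeta\Lambda)}.
\end{equation}

For the first claim, take $s=(u/k)^2\Lambda+z_u\Lambda/2$ and $j=\min(u,k-u)$. As $\log\binom ku\le j(1+c_2D)$, the quantity \eqref{eq:outside} is at most $e^{-z_u\Lambda/4}$. It remains to check the supposition, noting that $\EE\ell'(U)\le(u/k)^2\Lambda$. For $u\le k/2$ it fails with probability at most $2\binom kue^{-cjD}$, by \eqref{eq:bern}. For $u>k/2$, failure requires $\ell'(S)$, or some $\ell'(S)-\ell'(U)$, to deviate from its mean by $z_u\Lambda/4$. This has probability at most $2e^{-cz_u^2kD}+2\binom kue^{-cjD}$. These bounds suffice when $c_2$ is small.

For the second claim, take $s=3\Lambda/4$, so that \eqref{eq:outside} is at most $e^{-\Lambda/10}$. Each pair of $S$ now contributes at most $\alpha-\beta(a-p)/2\le\alpha/2$ to the mean of $\ell'$. So the supposition fails with probability at most $2^{k+1}e^{-ckD}$.
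\end{proof}

In particular, wop any two dense sets of $G$ are either far or near. We now rule out the second alternative for slightly different graphs. The use of positive correlation along a reversible chain of instances is borrowed from work on algorithmic hardness; see Huang and Sellke \cite{HS}.

\begin{lemma}\label{lem:chaos}
Let $G,G'$ be $(1-t)$-correlated, with $t\ge1/(kD)$, and let $A,A'$ be any maps from graphs to $k$-sets. The probability that $A(G)$ is dense in $G$, $A'(G')$ is dense in $G'$, and these sets are not far, is at most $e^{-ctkD}$ plus a negligible term independent of $A,A'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gap}, it suffices to bound the probability $r_1$ that the sets are dense and near. Let $G_0,G_1,\dots$ be the stationary Markov chain whose consecutive terms are $(1-t)$-correlated. Put $S_i=A(G_i)$ for even $i$ and $S_i=A'(G_i)$ for odd $i$. Let $r_N$ be the probability that $S_0,\dots,S_N$ are dense in their respective graphs and consecutive ones are near. Given $G_N$, the two halves of a chain of length $2N$, read outwards from the middle, are independent and identically distributed. So $r_{2N}\ge r_N^2$ by Cauchy--Schwarz.

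Let $N\in[1/t,2/t]$ be a power of two. On the event defining $r_N$, either $|S_0\cap S_i|\in[0.8k,0.9k]$ for some $i$, or $|S_0\cap S_N|\ge0.9k$. As $(1-t)^N\le1/2$, Lemma~\ref{lem:gap} gives $r_1^N\le r_N\le(N+1)ke^{-ckD}$. Take $N$th roots.
\end{proof}

\section{Almost optimal sets}

We distinguish the \emph{low-degree case} $ak\le\xi^{-4}$ from the \emph{high-degree case} $ak>\xi^{-4}$. Put $x=1$ in the first case and $x=\lceil\xi\sqrt{ak}\rceil$ in the second, and let
\[
 J=\lfloor L^{1/3}\rfloor,\qquad y=(J+1)x .
\]
A $k$-set is \emph{optimal} if it spans $M$ edges, and \emph{almost optimal} if it spans at least $M-y$. Since $y\le\zeta k\Delta$, wop all almost optimal sets are dense. Let $R(G)$ be their union.

Fix an ordering of the $k$-sets. For a vertex set $W$, let $M^W$ be the maximum of $e(S)$ over $k$-sets containing $W$, and let $S^W=S^W(G)$ be the first set attaining it. We write $G\setminus W$ for $G$ with the vertices of $W$ deleted.

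The next three lemmas use nothing about $M$ except its upper tail in \eqref{eq:first}. So they remain valid, with the same parameters, for random graphs with between $n-o(n)$ and $n+2$ vertices.

\begin{lemma}\label{lem:swap}
Let $G,G'$ be $\rho$-correlated. With probability at least $1-e^{-L^3}$, the following hold for all sets $W,W'$ of size at most two.
\begin{itemize}
\item[\rm(a)] $G[S^W(G)]$ has maximum degree at most $d:=ak+L^4\sqrt{ak}$.
\item[\rm(b)] In the graph induced by $G\cap G'$ on $S^W(G)\cap S^{W'}(G')$, the maximum degree is at most twice the minimum degree plus $O(L^4)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix vertices $v,v'$ and put $Z=S^{W\cup\{v,v'\}}(G)\cap S^{W'\cup\{v,v'\}}(G')$. For any other vertex $w$, exchange the states of $vw$ and $v'w$ in both graphs. This preserves the joint law, and it preserves the edge count of every set containing $v$ and $v'$. So it preserves $Z$.

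Perform these exchanges independently, each with probability $1/2$. If $d_v,d_{v'}$ are the degrees in $(G\cap G')[Z]$, then $d_v+d_{v'}$ is unchanged, while $d_v-d_{v'}$ is a sum of at most $d_v+d_{v'}$ independent signs. Thus
\[
 |d_v-d_{v'}|\le L^2\sqrt{d_v+d_{v'}}
\]
except with probability $2e^{-L^4/2}$. Take a union bound over $W,W',v,v'$. Whenever $v,v'$ lie in $S^W(G)\cap S^{W'}(G')$, that set equals $Z$, and (b) follows.

For (a), use the same inequality with $G'=G$ and $W'=W$. By \eqref{eq:first}, the minimum degree is at most $2M/k\le ak+O(L^4)$, except with probability $O(e^{-L^4})$.
\end{proof}

Define $\lambda>0$ by
\[
 e^\lambda=\frac{(d+y+1)q}{(k-d-y-3)p}.
\]
Then $\lambda=\beta+O(\log(1+L^4/\sqrt{ak}))$, and $\beta=O(L/\sqrt{ak})$ by \eqref{eq:scales}. Hence
\begin{equation}\label{eq:lambda}
 \lambda y=
 \begin{cases}
 O(L^{1/3}(B+\log L))=o(D)&\text{in the low-degree case,}\\
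 O(L^5\xi)&\text{in the high-degree case.}
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:switch}
Let $|W|\in\{1,2\}$ and $1\le s\le y+1$. Let $E,E'$ be sets of graphs. Suppose that whenever $G\in E$, adding any $s$ new edges from each vertex of $W$ to $S^W\setminus W$ gives a graph in $E'$. Then
\[
 \PP(E\mid G\setminus W)\le e^{2\lambda s}\,\PP(E'\mid G\setminus W)+r,
\]
where the random variable $r\in[0,1]$ has mean at most $e^{-L^3}$.
\end{lemma}
\begin{proof}
Let $r$ be the conditional probability that Lemma~\ref{lem:swap}(a) fails, and consider graphs in $E$ for which it holds. At each vertex of $W$ there are at least $\binom{k-2-d}s$ ways to add the edges. No set gains more edges than $S^W$, so $S^W$ is unchanged. There are therefore at most $\binom{d+s}s$ ways to undo the operation at each vertex. Each added edge multiplies the probability of the graph by $p/q$. Double counting gives the result.
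\end{proof}

\begin{lemma}\label{lem:union}
We have $|R(G)|=\tO(k)$ wop.
\end{lemma}
\begin{proof}
Let $j=\lceil L\rceil$. Say that a $j$-set $U$ has \emph{level} $s$ if, for each $v\in U$, there is a $k$-set $S$ with $S\cap U=\{v\}$ and $e(S)\ge M(G\setminus U)+s$. Given $G\setminus U$, these $j$ events are independent and have a common probability $\pi(s)$.

In any graph, at most $k^j$ sets have level $1$. Indeed, if $U$ has level $1$ and $U_0\subsetneq U$, then $M(G\setminus U_0)>M(G\setminus U)$, so $S^\emptyset(G\setminus U_0)$ meets $U\setminus U_0$. Thus $U$ can be listed with at most $k$ choices at each step. It follows that $\binom nj\EE\pi(1)^j\le k^j$.

Put $C=e^{2\lambda(y+1)}$, which is $\tO(1)$ by \eqref{eq:lambda}. Lemma~\ref{lem:switch}, applied to $G\setminus(U\setminus\{v\})$, gives $\pi(-y)\le C\pi(1)+r$. So the expected number of sets of level $-y$ is at most
\[
 (2Ck)^j+(2n)^je^{-L^3}\le2(2Ck)^j .
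\]

Suppose that $|R|\ge2j^2Ck$, and choose $v_1,\dots,v_j$ independently and uniformly from $R$. With probability at least $1/2$, no $v_i$ lies in $S^{\{v_{i'}\}}$ with $i'\ne i$. The chosen vertices then form a $j$-set of level $-y$. So there are at least $(2j^2Ck)^j/(2\,j!)$ such sets. By Markov's inequality, this has probability at most $4j^{-j}$.
\end{proof}

\begin{lemma}\label{lem:cluster}
In the low-degree case the following holds wop. For each almost optimal $S$, the almost optimal sets near $S$ together contain at most $\delta k$ vertices outside $S$.
\end{lemma}
\begin{proof}
Here $a=o(1)$. Put $I(\theta)=k\alpha(\theta/k,p)$, and define $\theta>kp$ by $ne^{-I(\theta)}=\delta^2k$. As $I(ak)\ge2\log(n/k)$, we have $\theta\le ak$. Let $\theta'=\lceil\theta\rceil+y+1\le2ak$. Then $I(\theta')-I(\theta)=O(By)=o(D)$, so Stirling's formula gives
\[
 (n-k)\,\PP(\Bi(k,p)\ge\theta')\ge\frac{cne^{-I(\theta')}}{\sqrt{ak}}
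 \ge\delta^{7/3}ke^{-o(D)}\gg\zeta\Lambda .
\]
By \eqref{eq:plant}, wop every dense set has an outside vertex with at least $\theta'$ neighbours in it. Every almost optimal set then induces minimum degree at least $\theta$, since otherwise exchanging one vertex would gain more than $y$ edges.

Suppose that the conclusion fails for $S$. Add the sets $S'\setminus S$ one at a time, where $S'$ is almost optimal and near $S$. We obtain a set $Y$ disjoint from $S$, of size $j\in(\delta k,2\delta k]$, each of whose vertices has at least $\theta$ neighbours in $S\cup Y$. Thus $e(Y,S)+2e(Y)\ge\theta j$, where $e(Y,S)$ counts the edges between $Y$ and $S$.

Use the exponential moment with parameter $\beta(\theta/k,p)\le\beta$. For each $j$, the $\QQ_S$-probability that such a $Y$ exists is at most
\[
 \binom nj\exp\big(-jI(\theta)+j^2pe^{2\beta}\big)\le(e^2\delta)^j\le e^{-\delta k},
\]
because $jpe^{2\beta}=\tO(\delta\xi^{-4})=o(1)$. Sum over $j$ and apply \eqref{eq:plant} again.
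\end{proof}

\section{The variance}\label{sec:var}

Put $\tau=\sqrt p/n$, the order of the standard deviation of the edge density of $G$, and let $\sigma_k=k/(n\beta\sqrt p)$. By \eqref{eq:basic} and \eqref{eq:scales},
\begin{equation}\label{eq:tau}
 \tau k^2=\sigma_k\beta pk\asymp
 \begin{cases}
 \sigma_k\Delta&\text{if }\beta=O(1),\\
 \sigma_kLe^{-\beta}&\text{if }\beta\ge1.
 \end{cases}
\end{equation}
In all cases $\tau k^2=O(\sigma_k\Delta)$.

We use the Fourier expansion $g=\sum_H\hat g(H)\chi_H$ of a function $g$ of $G$. Here $H$ runs over sets of pairs and $\chi_H=\prod_{f\in H}(\mathbf 1_{f\in G}-p)/\sqrt{pq}$. Write $\partial_fg$ for the value of $g$ with $f$ present minus its value with $f$ absent. For $\rho$-correlated $G,G'$, put $[g]=\EE\,g(G)g(G')$. Then
\begin{equation}\label{eq:fourier}
 [g]=\sum_H\rho^{|H|}\hat g(H)^2,\qquad
 \rho pq\,[\partial_fg]=\sum_{H\ni f}\rho^{|H|}\hat g(H)^2 .
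\end{equation}
In this section $\rho=1-t$, where $t=L^{5/4}/(kD)=o(1)$. The probability in Lemma~\ref{lem:chaos} is then negligible.

\begin{lemma}\label{lem:decouple}
Let $W$ be a pair of vertices and $\pi=\EE(\partial_WM\mid G\setminus W)$. Then
\[
 [\pi]=\tO(k^4/n^4),\qquad[\partial_WM]\le[\pi]+\tO(\xi k^4/n^4).
\]
\end{lemma}
\begin{proof}
Let $Y\le0$ be the value of $M^W-M$ when the pair $W$ is made a non-edge. Then $\partial_WM=\mathbf 1_{Y=0}$. For $0\le i\le J$, let $g_i$ equal $1$ if $Y\ge-ix$, equal $0$ if $Y\le-(i+1)x$, and be linear in $Y$ in between. Put $\pi_i=\EE(g_i\mid G\setminus W)$, and note that $\pi\le\pi_0$.

We first show that, uniformly in $i$,
\begin{equation}\label{eq:pi}
 [\pi_i]\le\EE\pi_i^2=\tO(k^4/n^4).
\end{equation}
We have $\pi_i\le q^{-1}\PP(W\subseteq R(G)\mid G\setminus W)$. Add a second pair $W'$ of vertices to form $G^+=G_{n+2,p}$. Then $q^2\EE\pi_i^2$ is at most the probability that
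\begin{equation}\label{eq:twopairs}
 W\subseteq R(G^+\setminus W')\quad\text{and}\quad W'\subseteq R(G^+\setminus W).
\end{equation}
When this holds, the four vertices can be listed so that each lies in $R(G^+\setminus Z)$ for some set $Z$ of at most two earlier ones. To see this, take an unlisted vertex $v$, say in $W$, and let $Z$ be the listed part of $W'$. If an optimal set of $G^+\setminus Z$ meets $W'$, list a vertex of the intersection next. Otherwise $M(G^+\setminus Z)=M(G^+\setminus W')$, so $v\in R(G^+\setminus Z)$ and we list $v$. By Lemma~\ref{lem:union}, wop only $\tO(k^4)$ choices of disjoint pairs $(W,W')$ satisfy \eqref{eq:twopairs}. Symmetry gives \eqref{eq:pi}.

Next we show that, for $i<J$ and up to a negligible error,
\begin{equation}\label{eq:rec}
 [g_i]\le[\pi_i]+\xi\,[g_{i+1}].
\end{equation}
Let $\Sigma$ be the set of pairs with exactly one end in $W$. By \eqref{eq:fourier},
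\[
 [g_i]\le[\pi_i]+pq\sum_{f\in\Sigma}[\partial_fg_i].
\]
Since $|\partial_fY|\le1$, we have $|\partial_fg_i|\le x^{-1}g_{i+1}$. Call $f\in\Sigma$ \emph{active} if $\partial_fg_i\ne0$ in both graphs. The product $\partial_fg_i(G)\,\partial_fg_i(G')$ does not depend on the states of $f$ and $W$, so we may prescribe these states and divide by their probability. We always prescribe that $W$ is absent from both graphs, at the cost of a constant factor. For an active $f$, in each of the two graphs $S^W$ is then almost optimal, and either $\partial_fM=1$ or $\partial_fM^W=1$.

In the high-degree case, prescribe that $f$ is present in both graphs. This has probability at least $\rho pq$. An active $f$ then lies inside $S^V(G)\cap S^{V'}(G')$ for some $V,V'\in\{\emptyset,W\}$. By Lemma~\ref{lem:chaos}, outside an event of negligible probability this set has fewer than $\delta k$ vertices. By Lemmas~\ref{lem:rough}(c) and~\ref{lem:swap}(b), wop there are therefore $O(\delta ak+L^4)$ such pairs $f$. Since
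\[
 (\delta ak+L^4)/x^2\le\xi^4+L^4\xi^2=o(\xi),
\]
we obtain \eqref{eq:rec}.

In the low-degree case, prescribe that $f$ is absent from both graphs. This has probability at least $q^2$. An active $f$ then lies inside an almost optimal set in each graph, so its end outside $W$ belongs to $R(G)\cap R(G')$. To bound this intersection, take a maximal family of pairwise far sets among the $S^{\{v\}}$ with $v\in R(G)$. Any $N\le1/\delta$ of them cover at least $Nk/2$ vertices, so by Lemma~\ref{lem:union} wop the family has $\tO(1)$ members. By Lemmas~\ref{lem:gap} and~\ref{lem:cluster}, wop it covers all but $\tO(\delta k)$ vertices of $R(G)$. Do the same in $G'$. By Lemma~\ref{lem:chaos} and a union bound over pairs of vertices, wop every member of the first family is far from every member of the second. Hence $|R(G)\cap R(G')|=\tO(\delta k)$ wop. As $p\delta k\le\xi^2$, we again obtain \eqref{eq:rec}.

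Now $\xi^J$ is negligible, so iterating \eqref{eq:rec} and using \eqref{eq:pi} gives
\[
 [\partial_WM]\le[g_0]\le[\pi_0]+\tO(\xi k^4/n^4).
\]
In the low-degree case $\pi_0=\pi$, and we are done. In the high-degree case, suppose that $Y\ge-x$, and add $x$ edges from each vertex of $W$ to $S^W\setminus W$. Then $M^W$ gains $2x$, while sets not containing $W$ gain at most $x$. So $Y$ becomes $0$. By Lemma~\ref{lem:switch} and \eqref{eq:lambda}, $\pi_0\le(1+\tO(\xi))\pi+r$, where $r\in[0,1]$ has negligible mean. Together with \eqref{eq:pi}, this completes the proof.
\end{proof}

\begin{lemma}\label{lem:var}
We have $\EE\,\Var(M\mid e(G))=o(\Delta^2)+\tO(\xi\sigma_k^2\Delta^2)$.
\end{lemma}
\begin{proof}
Let $M_0=\sum_H\rho^{|H|/2}\hat M(H)\chi_H$. Every edge $f$ of $G$ with $\partial_fM=1$ lies inside $S^\emptyset$, so there are at most $M$ such edges. Therefore
\[
 \EE(M-M_0)^2\le t\sum_H|H|\hat M(H)^2=tpq\sum_f\EE\,\partial_fM\le t\,\EE M .
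\]
By \eqref{eq:scales}, this is $O(L^{5/4}\Delta^2/D^2)=o(\Delta^2)$.

In the notation of Lemma~\ref{lem:decouple}, $\rho pq[\partial_WM]$ is the sum of $\hat M_0(H)^2$ over all $H\ni W$. The same sum over those $H$ in which $W$ is an isolated edge equals $\rho pq[\pi]$. Put $V=pk^4/n^2$, which is $O(\sigma_k^2\Delta^2)$ by \eqref{eq:tau}. Summing over $W$ gives
\begin{equation}\label{eq:match}
 \sum_H|H|\hat M_0(H)^2=\tO(V),\qquad
 \sum_{H\text{ not a matching}}\hat M_0(H)^2=\tO(\xi V).
\end{equation}

By symmetry, $\hat M_0$ takes a single value $b_j$ on matchings with $j$ edges. Let
\[
 M_1=\sum_{j\le n^{1/4}}b_j\sum_{|H|=j}\chi_H .
\]
This is symmetric in the edge indicators, so it is a function of $e(G)$. For $j\le n^{1/4}$, only a proportion $O(j^2/n)=O(n^{-1/2})$ of the $j$-edge graphs are not matchings. So \eqref{eq:match} gives
\[
 \EE(M_0-M_1)^2=\tO\big((\xi+n^{-1/2}+n^{-1/4})V\big)=\tO(\xi V),
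\]
where the third term accounts for $|H|>n^{1/4}$. Finally, $\EE\,\Var(M\mid e(G))\le\EE(M-M_1)^2$.
\end{proof}

\begin{lemma}\label{lem:conc}
If $\sigma_k\to0$, then $(M-\mu)/\Delta\to0$ in probability for some deterministic $\mu=\mu(n)$.
\end{lemma}
\begin{proof}
Give the pairs independent uniform labels in $[0,1]$, and let $G_s$ consist of the pairs with label at most $s$. Fix $A>0$ and put $p_\pm=p\pm A\tau$. We claim that
\begin{equation}\label{eq:slope}
 \EE M(G_{p_+})-\EE M(G_{p_-})=o(\Delta).
\end{equation}
This is enough. The function $m\mapsto\EE(M\mid e(G)=m)$ is nondecreasing and does not depend on $p$. Given $C$, we can choose $A$ so that, with probability at least $1/2$, the interval $[e(G_{p_-}),e(G_{p_+})]$ contains all $m$ within $C$ standard deviations of $\EE e(G)$. By \eqref{eq:slope}, the function varies by $o(\Delta)$ over these $m$. Lemma~\ref{lem:var} then gives the result.

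To prove \eqref{eq:slope}, note that $\tau/p=\sigma_k\beta/k=o(1)$. Passing to a subsequence, we may assume that $\beta=O(1)$ or $\beta\to\infty$. Thinning an optimal set shows that $\EE M(G_s)/s$ is nonincreasing. So the left side of \eqref{eq:slope} is $O(\tau k^2a/p)$, which is $o(\Delta)$ when $\beta=O(1)$.

Suppose that $\beta\to\infty$. Then $ak\asymp\Delta\asymp D$, so we are in the low-degree case. For $s\in[p_-,p_+]$ the pair $(k,s)$ is admissible, with $a$ changed by a factor $1+o(1)$, and the previous lemmas apply uniformly to $G_s$. We count the jumps of $M(G_s)$. Given the process up to time $s$, a jump occurs at rate $1/(1-s)$ times the number of non-edges lying in optimal sets. Graphs for which one of our wop statements fails contribute a negligible amount, and we disregard them.

Call $G_s$ \emph{rich} if it has at least $e^{\beta/2}$ pairwise far optimal sets. If it is not rich, then by Lemmas~\ref{lem:gap} and~\ref{lem:cluster} its optimal sets cover at most $e^{\beta/2}k^2$ pairs. By \eqref{eq:tau}, the expected number of jumps from such graphs is $O(\sigma_kLe^{-\beta/2})=o(\Delta)$.

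Now condition on a rich $G_s$, and put $\eta=\beta/(8aK)=o(1/k)$. Each optimal set keeps all its edges in $G_{(1-\eta)s}$ with probability $(1-\eta)^M\ge e^{-\beta/2}$. By Lemma~\ref{lem:rough}(c), two far sets share $o(k)$ edges, so their survival events are independent up to a factor $1+o(1)$. The second moment method shows that $M(G_{(1-\eta)s})=M(G_s)$ with conditional probability at least $1/3$.

The jump rate depends only on $s$ and $G_s$. So the expected number of jumps from rich graphs is at most three times the expected number of jump times $s$ with no jump in $((1-\eta)s,s)$. There are at most
\[
 1+O\big(\tau/(p\eta)\big)=1+O(\sigma_kak)=o(\Delta)
\]
such times in $[p_-,p_+]$. This proves \eqref{eq:slope}.
\end{proof}

\section{Proof of the main theorem}

Write $\omega=\omega_\g(G_{n,p})$. Under (ii), \eqref{eq:basic} gives
\begin{equation}\label{eq:sigma}
 \sigma=n^{-1+o(1)}\alpha(\g,p)^{-3/2}.
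\end{equation}

\begin{lemma}\label{lem:order}
Assume {\rm(ii)}, $\kappa\le n^{0.72}$ and $\log\kappa\ge cL/\log(e\g/p)$. Then $\omega/\kappa\to1$ in probability. Moreover, if $k\sim\kappa$, then $(k,p)$ is admissible, $a-p\sim\g-p$ and $\sigma_k\asymp\sigma$.
\end{lemma}
\begin{proof}
Let $k\sim r\kappa$, with $r$ a constant close to $1$. Then $\Lambda/K\sim\alpha(\g,p)/r$. By \eqref{eq:basic}, the derivative of $\log\alpha$ with respect to $\log(a-p)$ lies between two positive constants. So $(k,p)$ is admissible. If $r=1$, then $a-p\sim\g-p$, and $k\asymp L/(\beta(a-p))$ gives $\sigma_k\asymp\sigma$. If $r\ne1$, then $a-\g$ has order $a-p$ and the sign of $1-r$. Lemma~\ref{lem:rough}(a) now shows that whp $\omega\ge k$ if $r<1$, and $\omega<k$ if $r>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to subsequences freely.

\medskip\noindent\emph{Sufficiency.}
Let $\sigma\to0$, and let $k_0$ be the largest integer with $\PP(\omega\ge k_0)\ge1/2$. It is enough to show that, along any subsequence and for $|k-k_0|\le1$,
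\begin{equation}\label{eq:step}
 \liminf\PP(\omega\ge k+1)>0\quad\Longrightarrow\quad\PP(\omega\ge k)\to1 .
\end{equation}
Indeed, the cases $k=k_0\pm1$ give $|\omega-k_0|\le1$ whp. The case $k=k_0$ shows that the smaller of $\PP(\omega=k_0-1)$ and $\PP(\omega=k_0+1)$ tends to zero. We may assume that $\log(\g/p)/L\to\nu\in[0,1]$.

Suppose that $\nu>0$. Then (i) holds and $p=n^{-\nu+o(1)}$. By the first moment bound $k_0=O(1)$, so we may take $k$ and $m=\lceil\g\binom{k+1}2\rceil$ to be constant. The hypothesis of \eqref{eq:step} forces $m/(k+1)\le1/\nu$. We use the small subgraph theorem \cite[Theorem 3.4]{JLR}: a fixed graph appears whp if $n^{v(H)}p^{e(H)}\to\infty$ for each of its nonempty subgraphs $H$. If $m<k$, then a path on $k$ vertices is a $\g$-quasi-clique, and it appears whp because $p\ge1/n$. If $m\ge k$, a theorem of Ruci\'nski and Vince \cite{RV} provides a graph with $k+1$ vertices and $m$ edges in which every nonempty subgraph $H$ has $e(H)\le(v(H)-1)m/k$. Delete a vertex of minimum degree. What remains is a $\g$-quasi-clique on $k$ vertices whose subgraphs all have $e(H)/v(H)<m/(k+1)\le1/\nu$. It appears whp, proving \eqref{eq:step}.

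Suppose that $\nu=0$. If $\kappa$ satisfies the bound in Theorem~\ref{thm:explicit}, taken with $\min(\eps,1/4)$ in place of $\eps$, we are done. This covers the case where (i) holds and $p\le\g/2$, since then $\kappa=O(L/\log(e\g/p))$. In the remaining case (ii) holds, and $\kappa\le n^{2/3+o(1)}$ by \eqref{eq:sigma}. So Lemma~\ref{lem:order} applies and $k\sim\kappa$. Use the parameters of the admissible pair $(k+1,p)$. By Lemma~\ref{lem:conc}, the hypothesis of \eqref{eq:step} implies that whp $M_{k+1}\ge\g\binom{k+1}2-o(\Delta)$. Deleting the vertex supplied by Lemma~\ref{lem:rough}(b), we find that whp
\[
 M_k\ge\g\binom{k+1}2-a(k+1)+(b-o(1))\Delta=\g\binom k2+(b-o(1))\Delta .
\]
This proves \eqref{eq:step}.

\medskip\noindent\emph{Necessity.}
Suppose that $\sigma\ge c$ and yet $\omega\in\{k,k+1\}$ whp. Under (i) the first assumption forces $\g-p\to0$, so (ii) holds in either case. As in the argument of Sah and Sawhney \cite{BH}, we perturb $p$ on the scale $\tau=\sqrt p/n$. For fixed $A$, the likelihood ratio of $G_{n,p+A\tau}$ with respect to $G_{n,p}$ has second moment $(1+A^2\tau^2/(pq))^{\binom n2}=O(1)$. By Cauchy--Schwarz,
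\begin{equation}\label{eq:contig}
 \omega_\g(G_{n,p+A\tau})\le k+1\quad\text{whp, for every fixed }A.
\end{equation}
We shall contradict this.

First we record three facts about $k$. We have $k\le n-2$, since otherwise whp $e(G)\ge p\binom{n-1}2=\EE e(G)-O(n\sqrt p)$, contrary to the central limit theorem. Next, whp $G$ has at least $n/4$ edges, and for $j\le\min(1/\g,n/10)$ any $j$-set containing $\lfloor j/2\rfloor$ edges is a $\g$-quasi-clique. Hence $(k+1)p\ge n^{-o(1)}$. Finally, \eqref{eq:first} gives $(k-1)\alpha(\g,p)=O(\log(en/k))$ for $k\ge2$.

We also use the following observation. Suppose that $\tau k^2\ge c$ and that, with probability at least $c$, some $(k+2)$-set is within $O(\tau k^2)$ edges of being a $\g$-quasi-clique. Either it already is one, or it has at least $\eps K$ non-edges. For large $A$, adding each non-edge with probability $A\tau$ completes it with probability at least $1/2$. This contradicts \eqref{eq:contig}.

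If $k\ge n/2$, then $\alpha(\g,p)=O(1/n)=O(p)$, so $\g=O(p)$. Adding any two vertices to a quasi-clique of size $k$ leaves a deficit of $O(pn)=O(\tau k^2)$ edges, and the observation applies.

So let $k<n/2$. By symmetry, with probability at least $1/5$ some quasi-clique of size $k$ avoids two given vertices. Choose it without exposing their edges. With probability at least $1/2$ they send at least $\lfloor2kp\rfloor$ edges to it. The observation therefore applies whenever
\begin{equation}\label{eq:deficit}
 (\g-p)k+1=O(\tau k^2).
\end{equation}
If $k\ge n^{0.7}$, then $(\g-p)^2=O(\g\,\alpha(\g,p))$ shows that the left side is at most $n^{o(1)}\sqrt{pk}$, while $\tau k^2\ge n^{0.05}\sqrt{pk}$. So \eqref{eq:deficit} holds.

We may thus assume that $k<n^{0.7}$, and hence $p\ge n^{-0.7-o(1)}$. The pair $(\lceil n^{0.71}\rceil,p)$ is then admissible, with $a\sim p$. If $\kappa>n^{0.72}$, this $a$ would satisfy $\g-p=o(a-p)$, and Lemma~\ref{lem:rough}(a) would give $\omega\ge n^{0.71}$ whp. So $\kappa\le n^{0.72}$. Also $\kappa\ge n^{2/3-o(1)}$ by \eqref{eq:sigma}. By Lemma~\ref{lem:order}, $k\sim\kappa$, the pair $(k,p)$ is admissible and $\sigma_k\ge c$. If $\beta=O(1)$, then \eqref{eq:tau} gives \eqref{eq:deficit}.

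It remains to treat $\beta\to\infty$, where $\g\to0$. Here we find many quasi-cliques and extend one of them. Let $C$ be a large constant, and let $A$ be large in terms of $C$. Take $G^*=G_{n,p+A\tau}$, and form $2\lceil n^C\rceil$ subgraphs independently, each keeping every edge of $G^*$ with probability $p/(p+A\tau)$. Any two of them are $(1-t)$-correlated copies of $G_{n,p}$, with $t\ge A\tau/(2p)$. Thus
\[
 tkD\ge A\sigma_k\beta D/2\ge cAL .
\]
By Lemmas~\ref{lem:rough}(a) and~\ref{lem:chaos}, whp their first optimal sets are pairwise far. By Markov's inequality, whp at least half of these sets are $\g$-quasi-cliques. So whp $G^*$ contains $N=\lceil n^C\rceil$ pairwise far $\g$-quasi-cliques $S_1,\dots,S_N$ of size $k$.

Fix such a $G^*$ with no quasi-clique of size $k+2$. Since $\g\to0$, each $S_i$ contains a set $F_i$ of $m=\lfloor K/2\rfloor$ non-edges. Add each non-edge of $G^*$ with probability $\tau$. If some $F_i$ receives $j=\lceil\g(2k+1)\rceil=O(L/\beta)$ edges, then $S_i$ together with any two further vertices is a $\g$-quasi-clique.

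Let $X$ count the pairs $(i,T)$ in which $T$ is a $j$-subset of $F_i$ all of whose members are added. For independent uniform choices of $(i,T)$ and $(i',T')$,
\[
 \frac{\EE X^2}{(\EE X)^2}=\EE\,\tau^{-|T\cap T'|}\le\EE\sum_{F\subseteq T\cap T'}\tau^{-|F|}.
\]
By \eqref{eq:tau}, $j/(m\tau)=O(e^\beta)$. Given $i=i'$, the last expectation is at most $(1+j/(m\tau))^j=n^{O(1)}$, with an exponent independent of $A$ and $C$. Given $i\ne i'$, we have $|F_i\cap F_{i'}|\le\delta^2k^2$, so it is at most
\[
 \exp\Big(\frac{\delta^2k^2j^2}{m^2\tau}\Big)=\exp\big(O(\delta^2je^\beta)\big)=1+o(1).
\]
As $\PP(i=i')\le n^{-C}$, for large $C$ we get $X>0$ whp. This contradicts \eqref{eq:contig} with $A+1$ in place of $A$, and completes the proof.
\end{proof}

\end{document}
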